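\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\PreCY}{\mathrm{PreCY}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Pre-Calabi--Yau structures on functors and relative Calabi--Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define pre-Calabi--Yau structures on a dg functor, a noncommutative counterpart of shifted coisotropic structures. For any functor between smooth dg categories in characteristic zero, we prove that the space of non-degenerate ones is equivalent to the space of relative Calabi--Yau structures of Brav and Dyckerhoff. This extends the noncommutative Legendre transform to categories with boundary.
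\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Calabi--Yau, pre-Calabi--Yau and relative Calabi--Yau structures are the noncommutative versions of shifted symplectic, Poisson and Lagrangian structures. This paper concerns the noncommutative version of coisotropic structures. We obtain the following results:
\begin{itemize}
\item A presentation of a dg functor determines a dg Lie algebra of relative polyvectors. We call its Maurer--Cartan elements relative pre-Calabi--Yau structures.
\item For a functor between smooth dg categories, the non-degenerate ones are equivalent to relative Calabi--Yau structures, compatibly with passage to the boundary.
\item The chain category of a compact oriented manifold with boundary carries a non-degenerate relative pre-Calabi--Yau structure.
\end{itemize}

\subsection*{Calabi--Yau and pre-Calabi--Yau structures}

Let $A$ be a smooth dg category, and let $A^!$ be the dual of its diagonal bimodule. An $n$-Calabi--Yau structure on $A$ is a negative cyclic class which induces an equivalence $A^![n]\to A$. A pre-Calabi--Yau structure \cite{KTV1,Ye1} is a Maurer--Cartan element $\pi_2+\pi_3+\dots$ in a dg Lie algebra $\Pol(A)$ of noncommutative polyvectors. Its first term is a map $A\to A^![n]$. When this map is invertible, the two notions are equivalent. This was shown by Pridham \cite{Pri3} and by Kontsevich, Takeda and Vlassopoulos \cite{KTV2}, who interpret the equivalence as a Legendre transform. The commutative statement is proved in \cite{CPTVV,Pri1}.

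\subsection*{Relative structures}

Brav and Dyckerhoff \cite{BD1} defined Calabi--Yau structures on a functor $f\colon A\to B$. These induce Lagrangian structures on moduli of objects \cite{BD2}. In commutative geometry, Lagrangian structures are equivalent to non-degenerate coisotropic structures. This is due to Pridham \cite{Pri2} in shift zero and to Melani and Safronov \cite{MS} in all shifts. Their theorem describes the induced structure on moduli stacks, but not the relative Calabi--Yau structure itself. To our knowledge, the corresponding comparison for dg functors has remained open.

We construct a dg Lie algebra $\Pol(f)$ which fits into a fiber sequence of complexes
\[\Pol(f)\longrightarrow\Pol(A)\longrightarrow\Pol(B/A).\]
The last term consists of cyclic tensors on the normal bimodule of $f$. Write $\PreCY(f,n)$ for the space of Maurer--Cartan elements of weight at least two. Our main result is Theorem \ref{thm:main}:

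\begin{theorem}
Let $f\colon A\to B$ be a dg functor between smooth dg categories over a field of characteristic zero, and let $n\in\Z$. There is an equivalence
\[\PreCY^{nd}(f,n)\simeq\CY(f,n)\]
between the space of non-degenerate relative pre-Calabi--Yau structures on $f$ and the space of relative Calabi--Yau structures on $f$ with $n$-Calabi--Yau boundary.
\end{theorem}

The categories need not be connective or of finite type, and the image of $f$ need not generate $B$. The space $\PreCY(f,n)$ is defined using a presentation of $f$. The theorem holds for every presentation, so the non-degenerate part is independent of this choice. We do not address independence for the degenerate components.

\subsection*{The proof}

For a closed embedding of commutative schemes, relative polyvectors are those which vanish on the conormal bundle (see \cite[Section 2.3]{MS}). A dg functor whose image does not generate is not Morita equivalent to a surjection, so this description is not directly available. We recover it by replacing $A$ with a \emph{curved} category which surjects onto $B$ and has the same forms and polyvectors as $A$ up to quasi-isomorphism.

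We then compare the two spaces through compatible pairs, by induction on the weight. This method is Pridham's \cite{Pri1,Pri3}, and its relative form is developed in \cite{Pri2} and \cite[Section 4]{MS}. In the first weight we must invert a relative bivector together with its nullhomotopy, in families. For this we use the fundamental formula of Jordan pairs \cite{Lo}.

\section{Noncommutative forms and polyvectors}

In this section we fix models for the noncommutative calculus, allowing curvature.

\subsection{Notations}

\begin{itemize}
\item $k$ is a field of characteristic zero. Gradings are cohomological and we use the Koszul sign rule. We fix $n\in\Z$ and set $m=4-n$.

\item A category with finite object set $I$ is regarded as an algebra over $k^I$. We write $k\langle X\rangle$ for the free category on a graded quiver $X$, which may have infinitely many arrows. Derivations vanish on $k^I$. Cyclic words are taken modulo graded commutators.

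\item A \emph{cell dg category} is a dg category $(k\langle X\rangle,d)$ with a well-ordering of $X$ such that each $dx$ involves only earlier generators.

\item For a bimodule $M$ over a dg category $A$, we set $M^!=\mathrm{RHom}_{A^e}(M,A^e)$. We call $A$ \emph{smooth} if its diagonal bimodule is perfect.

\item $\Omega(K)$ is the algebra of polynomial forms on a finite simplicial set $K$, and $\Omega_r=\Omega(\Delta^r)$. The kernel of the surjection $\Omega_r\to\Omega(\partial\Delta^r)$ is denoted by $\Omega_r^\circ$.

\item For a complex $V$, let $\cZ(V)$ be the simplicial abelian group of degree $m$ cocycles in $V\otimes\Omega_\bullet$. Then $[K,\cZ(V)]=\rH^m(V\otimes\Omega(K))$. If $V$ is a product of weight components, tensor products are taken weight by weight.
\end{itemize}

\subsection{Forms}

\begin{defn}
A \emph{curved free category} is a triple $C=(k\langle X\rangle,d,h)$, where $d$ is a derivation of degree $1$ and $h=\sum_{i\in I}h_i$ is a sum of endomorphisms of degree $2$, such that $d^2=[h,-]$ and $dh=0$.
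\end{defn}

A $C$-bimodule is a graded bimodule with an operator $\partial$ of degree $1$ which satisfies the Leibniz rule and $\partial^2=[h,-]$. Maps between bimodules form complexes, so homotopy equivalences make sense. If $M$ is free as a graded bimodule and $p\geq1$, we have a complex
\[\Phi^p(M)=\bigl(M^{\otimes_Cp}\otimes_{C^e}C\bigr)_{\Z/p}.\]

Adjoin a loop $t_i$ of degree $1$ at each object, and set $t=\sum t_i$ and $Z=X\sqcup\{t_i\}$. The free category $W(C)=k\langle Z\rangle$ has a differential $Q$ with $Q^2=0$, given by
\[Qa=da-[t,a]\quad(a\in C),\qquad Qt_i=h_i-t_i^2.\]
For $h=0$ this is the infinitesimal form of the adjoint quotient used in \cite{Pri3}.

Adjoin also letters $\delta z$ of weight $1$ and degree $|z|+1$. Let $\delta$ be the de Rham differential on $k\langle Z,\delta Z\rangle$, and extend $Q$ so that it anticommutes with $\delta$. On the subalgebra $k\langle X,\delta Z\rangle$ we have $Q=\partial-[t,-]$, where
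\begin{equation}\label{eq:partial}
\partial x=dx,\qquad \partial\delta x=-\delta dx+[\delta t,x],\qquad \partial\delta t_i=-\delta h_i.
\end{equation}
The weight one part of this subalgebra is a $C$-bimodule $L_C$, free on $\delta Z$. We set
\[\DR^p(C)=\Phi^p(L_C),\qquad \DR^{\geq2}(C)=\Bigl(\prod_{p\geq2}\DR^p(C),\ \partial+\delta\Bigr).\]
Thus forms are combinations of cyclic words in which $\delta t_i$ may occur but $t_i$ does not. On such words $Q=\partial$. For $h=0$ this is the extended de Rham complex of \cite{GS,Ye1}.

\subsection{Polyvectors}

Let $M$ be a $C$-bimodule which is free on a set of generators $e$. Introduce dual letters of degree $m-|e|$, pointing in the opposite direction. A \emph{series of weight $p$} is a possibly infinite combination of words in $X$ and the dual letters, each word containing $p$ dual letters. We require that each $p$-tuple of dual letters occurs in only finitely many words.

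The series of weight one form the bimodule $M^\vee=\Hom_{C^e}(M,C^e)[-m]$. The cyclic series of weight $p$ form a complex $\Psi^p(M)$. Up to shift, it is the complex of $\Z/p$-coinvariants of $\Hom(M^{\otimes p},C^{\otimes p})$, where maps are linear for the cyclically twisted bimodule structures on the target. Both $\Phi^p$ and $\Psi^p$ send homotopy equivalences to quasi-isomorphisms. We set
\[\Pol^p(C)=\Psi^p(L_C),\qquad \Pol^{\geq2}(C)=\prod_{p\geq2}\Pol^p(C),\]
and write $\xi_z$ for the letter dual to $\delta z$.

We recall the necklace bracket \cite{Ko,VdB} on cyclic series in all the letters $z,\xi_z$, including $t_i$. If $\rho$ has weight $p$, write the sum of its $p$ rotations ending in a dual letter as
\[\tilde\rho=\sum_z\rho_z\xi_z.\]
The Hamiltonian derivation $v_\rho$ sends $z$ to $\rho_z$. It sends $\xi_z$, up to sign, to the cyclic derivative of $\rho$ in $z$. The formula $\{\rho,\rho'\}=v_\rho\rho'$ defines a Lie bracket of degree $1-m$ and weight $-1$, and $[v_\rho,v_{\rho'}]=v_{\{\rho,\rho'\}}$. Our finiteness condition makes every coefficient in these identities a finite sum. Cyclic series are cyclic polyderivations of $W(C)$, so the construction does not depend on the choice of free generators.

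The element $H=\sum Q(z)\xi_z$ satisfies $\{H,H\}=0$. On dual letters, $v_H$ is the transpose of the action of $Q$ on $\delta Z$. By \eqref{eq:partial}, on series without $t$ we therefore have $v_H=\partial-[t,-]$, with $\partial$ the differential of $L_C^\vee$. Hence $\Pol^{\geq2}(C)[m-1]$ is a dg Lie algebra with differential $\partial=\{H,-\}$.

Following \cite{Ye1}, for a cell dg category $A$ we define the space $\PreCY(A,n)$ of pre-Calabi--Yau structures to be its Maurer--Cartan space. An $r$-simplex is an element $\pi\in\Pol^{\geq2}(A)\otimes\Omega_r$ of degree $m$ with $\partial\pi+\frac12\{\pi,\pi\}=0$. Here and below, $\partial$ includes the differential of the coefficients.

\begin{lm}\label{lm:perfect}
Let $A$ be a cell dg category. Let $M,M'$ be graded free, h-projective bimodules, with $M$ perfect.
\begin{enumerate}
\item A quasi-isomorphism $M'\to M^\vee$ induces quasi-isomorphisms $\Phi^p(M')\to\Psi^p(M)$.
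\item A quasi-isomorphism $M^\vee\to M'$ given by contraction with an element of $M\otimes_{A^e}M'$ induces quasi-isomorphisms $\Psi^p(M)\to\Phi^p(M')$.
\end{enumerate}
\end{lm}
\begin{proof}
For h-projective $M_1,\dots,M_p$ there is a natural map
\[(M_1^\vee\otimes^{\mathbb L}_A\dots\otimes^{\mathbb L}_AM_p^\vee)\otimes^{\mathbb L}_{A^e}A\longrightarrow\Hom(M_1\otimes\dots\otimes M_p,A^{\otimes p})[-pm].\]
It is an equivalence when each $M_i$ is free on one generator. Both sides are exact in each variable, so it is an equivalence for perfect $M_i$. For $M_i=M$ the source is computed by $M'$. Taking $\Z/p$-coinvariants proves (1).

For (2), choose a semifree resolution $M''\to M^\vee$. The composite $\Phi^p(M'')\to\Psi^p(M)\to\Phi^p(M')$ is induced by a homotopy equivalence $M''\to M'$. Its first arrow is a quasi-isomorphism by (1).
\end{proof}

\subsection{Negative cyclic homology}

Let $A$ be a cell dg category. Then $L_A$ is h-projective. It is a shift of the cone of the inclusion $\Omega^1_A\to A\otimes_{k^I}A$, so the map
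\[\epsilon\colon L_A\to A[-2],\qquad \delta t_i\mapsto1_i,\quad\delta x\mapsto0\]
is a quasi-isomorphism. The next statement is due to Yeung \cite{Ye2}; see also \cite{GS}. We include a proof because we need its naturality.

\begin{prop}\label{prop:cyclic}
There is an equivalence $\DR^{\geq2}(A)\simeq\CC^-(A)[-4]$, natural in functors which are injective on objects. The Hochschild class of a closed form $\omega_2+\omega_3+\dots$ is represented by the symmetrization $\tilde\omega_2\in L_A\otimes_{A^e}L_A$.
\end{prop}
\begin{proof}
Extend $\epsilon$ to a derivation $E$ of $k\langle X,\delta Z\rangle$ which vanishes on $A$. It commutes with $\partial$ and $\delta$. The complex $\DR^1(A)$ with the operator $\delta E$ is a shift of the $X$-complex \cite{CQ}. The normalized Hochschild mixed complex, shifted by $-2$, maps to it naturally by
\[a_0\mapsto a_0\delta t,\qquad a_0\otimes a_1\mapsto\pm a_0\delta a_1,\]
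and by zero on longer chains. This is a quasi-isomorphism, since it comes from a map between h-projective resolutions of $A$.

Let $u$ have degree $2$. The maps $u^{p-1}E^{p-1}$ on $\DR^p(A)$ define a chain map
\[\DR^{\geq2}(A)\longrightarrow\bigl(u\,\DR^1(A)[[u]],\ \partial+u\delta E\bigr).\]
It remains to show that each $E^{p-1}$ is a quasi-isomorphism. Let $c_j\colon L_A^{\otimes_Ap}\to L_A[2-2p]$ apply $\epsilon$ to all factors but the $j$-th. These maps lift the same quasi-isomorphism to $A[-2p]$, so they are mutually homotopic equivalences. After applying $-\otimes_{A^e}A$, they are permuted by rotation. Hence $\Z/p$ acts trivially on cohomology, and $E^{p-1}=(p-1)!\sum_jc_j$ is a quasi-isomorphism. Finally, $E\omega_2=(\epsilon\otimes1)\tilde\omega_2$.
\end{proof}

\section{Relative pre-Calabi--Yau structures}

In this section we replace a functor by a surjection and define relative polyvectors.

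\subsection{The curved cylinder}

Let $f\colon A\to B$ be a functor between smooth dg categories. A smooth dg category is generated by finitely many objects, because its diagonal is built from finitely many representable bimodules. We restrict to such objects, duplicate objects of $B$ if necessary, and take cell resolutions. Thus, up to Morita equivalence, $A=k\langle X\rangle$ and $B=k\langle Y\rangle$ are cell dg categories with finite object sets $I_0\subset I$, and $f$ is the inclusion on objects. We call this a \emph{presentation} of $f$ and fix one.

\begin{defn}
The \emph{curved cylinder} $C$ of $f$ has object set $I$. It is freely generated by $X$, by $Y$, by a copy $y'$ of each $y\in Y$ in degree $|y|+1$, and by a loop $h_i$ of degree $2$ for each $i\notin I_0$. Its curvature is $h=\sum_{i\notin I_0}h_i$, and
\[dx=d_Ax,\qquad dy=y',\qquad dy'=[h,y],\qquad dh_i=0.\]
\end{defn}

The functor $f$ factors as $A\to C\xrightarrow{q}B$, where
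\[q(x)=f(x),\qquad q(y)=y,\qquad q(y')=d_By,\qquad q(h_i)=0.\]
The inclusion of $A$ induces $\iota\colon\DR^p(A)\to\DR^p(C)$.

To compare polyvectors, note that $Qy=y'-[t,y]$ and $Qt_i=h_i-t_i^2$. Hence $W(C)$ is obtained from $W(A)$ by adding the objects $i\notin I_0$ and freely adjoining the pairs $(y,Qy)$ and $(t_i,Qt_i)$ for $i\notin I_0$. Extending polyderivations by zero on these pairs preserves the bracket and the differential. In the original generators this extension fixes $\xi_x$ and adds terms $\pm[y,\xi_{y'}]$ to $\xi_t$. It introduces no $t$, so it defines a map of dg Lie algebras
\[\jmath\colon\Pol^{\geq2}(A)[m-1]\longrightarrow\Pol^{\geq2}(C)[m-1].\]

\begin{prop}\label{prop:cylinder}
The inclusion $C\otimes_AL_A\otimes_AC\to L_C$ is a homotopy equivalence. The maps $\iota$ and $\jmath$ are quasi-isomorphisms in each weight $p\geq2$.
\end{prop}
\begin{proof}
The inclusion is split as a map of graded bimodules. Its cokernel is free on $\delta y,\delta y'$ and on $\delta t_i,\delta h_i$ for $i\notin I_0$, with
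\begin{align*}
\partial\delta y&=-\delta y'+[\delta t,y],&\partial\delta t_i&=-\delta h_i,\\
\partial\delta y'&=-[\delta h,y]-[h,\delta y]+[\delta t,y'],&\partial\delta h_i&=[\delta t_i,h_i].
\end{align*}
Let $s$ be the bimodule map with $s\delta y'=-\delta y$ and $s\delta h_i=-\delta t_i$, vanishing on the other generators. The displayed formulas give $\partial s+s\partial=1$. So the cokernel is contractible, which proves the first claim.

Set $L'=C\otimes_AL_A\otimes_AC$. It follows that $\Phi^p(L')\to\DR^p(C)$ and $\Pol^p(C)\to\Psi^p(L')$ are quasi-isomorphisms. Let $C_0$ be the full subcategory of $C$ on $I_0$, which is uncurved. The complexes $\Phi^p(L')$ and $\Psi^p(L')$ are obtained from $\DR^p(A)$ and $\Pol^p(A)$ by extending the $p$ coefficients from $A$ to the $A$-bimodule $C_0$. Under the two quasi-isomorphisms above, $\iota$ and $\jmath$ correspond to this extension.

It therefore suffices to show that $A\to C_0$ is a homotopy equivalence of $A$-bimodules. A complement of $A$ is spanned by the words containing some $y$ or $y'$. The derivation $y'\mapsto y$, zero on the other generators, is $A$-bilinear. Its commutator with $d$ counts the letters $y$ and $y'$, so the complement is contractible.
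\end{proof}

\subsection{Definitions}

The category $C$ is also free on $Y\sqcup G$, where
\[G=\{x-f(x),\ y'-d_By,\ h_i\},\]
and $q$ is the quotient by $G$. We use these generators from now on. Let
\[N=\ker(B\otimes_CL_C\otimes_CB\to L_B).\]
This $B$-bimodule is graded free on $\delta G$. By Proposition \ref{prop:cylinder}, it is homotopy equivalent to the fiber of $B\otimes_AL_A\otimes_AB\to L_B$. Thus it is h-projective and perfect, and
\begin{equation}\label{eq:N}
N\simeq\fib(\gamma)[-2],\qquad\gamma\colon B\otimes^{\mathbb L}_AB\to B.
\end{equation}

Set $\Pol^p(B/A)=\Psi^p(N)$. We define relative forms and polyvectors by the exact sequences
\begin{equation}\label{eq:sequences}
\begin{gathered}
0\to\DR^p(f)\to\DR^p(C)\to\DR^p(B)\to0,\\
0\to\Pol^p(f)\to\Pol^p(C)\to\Pol^p(B/A)\to0.
\end{gathered}
\end{equation}
Explicitly, a form is relative if each of its words contains a letter from $G\cup\delta G$. Let $J$ be the ideal of series each of whose words contains one of the letters $g\in G$, $\xi_y$ or $\xi_{t_i}$. A polyvector is relative if it lies in the image of $J$.

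\begin{prop}
$\Pol^{\geq2}(f)[m-1]$ is a dg Lie subalgebra of $\Pol^{\geq2}(C)[m-1]$.
\end{prop}
\begin{proof}
Suppose that a cyclic series $\rho$ lies in the image of $J$. The values of $v_\rho$ on $g,\xi_y,\xi_{t_i}$ are obtained from $\rho$ by deleting a letter $\xi_g,y,t_i$ respectively. They still lie in $J$, so $v_\rho$ preserves $J$. This applies also to $\rho=H$, since $Q$ preserves the ideal generated by $G$.
\end{proof}

\begin{defn}
The \emph{space $\PreCY(f,n)$ of relative pre-Calabi--Yau structures} is the Maurer--Cartan space of $\Pol^{\geq2}(f)[m-1]$.
\end{defn}

Since $\jmath$ is a quasi-isomorphism in each weight, it induces an equivalence of Maurer--Cartan spaces. We therefore have a boundary map $\PreCY(f,n)\to\PreCY(A,n)$.

\subsection{Examples}

\begin{enumerate}
\item \textbf{Localizations.} Suppose that $\gamma$ is an equivalence, as it is for the identity functor or a localization. Then $N$ is contractible, so the boundary map is an equivalence. Every pre-Calabi--Yau structure on $A$ thus extends to $f$ in an essentially unique way.

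\item \textbf{Empty boundary.} If $A$ has no objects, then $N\simeq B[-3]$ and $\Pol^p(C)$ is acyclic. Hence $\Pol^p(f)[1]$ is quasi-isomorphic to the complex of weight $p$ polyvectors on $B$, formed with $n+1$ in place of $n$.
\end{enumerate}

\section{Non-degenerate relative structures}

In this section we prove the comparison theorem.

\subsection{Definition of non-degeneracy}

Let $\pi\in\Pol^2(C)$ and $\omega\in\DR^2(C)$ have degree $m$. Define bimodule maps $\pi^\sharp\colon L_C\to L_C^\vee$ and $\omega^\sharp\colon L_C^\vee\to L_C$ of degree zero by
\begin{equation}\label{eq:sharp}
\tilde\pi=\sum_z\pi^\sharp(\delta z)\,\xi_z,\qquad\tilde\omega=\sum_z\delta z\,\omega^\sharp(\xi_z).
\end{equation}
The second sum is finite. Cocycles give chain maps, and cohomologous cocycles give homotopic maps.

Suppose that $\pi$ and $\omega$ are relative cocycles. Substitution by $\pi^\sharp$ sends the ideal $(G,\delta G)$ into $J$, and substitution by $\omega^\sharp$ sends $J$ into $(G,\delta G)$. We obtain maps
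\[\pi_B^\sharp\colon L_B\to N^\vee,\qquad\omega_B^\sharp\colon N^\vee\to L_B.\]
By Proposition \ref{prop:cylinder}, in the complexes of $C$ the elements $\pi$ and $\omega$ are cohomologous to $\jmath\pi_A$ and $\iota\omega_A$. The cocycles $\pi_A,\omega_A$ are unique up to coboundaries, and they give maps
\[\pi_A^\sharp\colon L_A\to L_A^\vee,\qquad\omega_A^\sharp\colon L_A^\vee\to L_A.\]

\begin{defn}
The cocycle $\pi$ is \emph{non-degenerate} if $\pi_A^\sharp$ and $\pi_B^\sharp$ are quasi-isomorphisms, and likewise for $\omega$. We write $\PreCY^{nd}(f,n)$ for the union of the components of $\PreCY(f,n)$ on which the weight two term is non-degenerate.
\end{defn}

\subsection{Relative Calabi--Yau structures}

Consider a cocycle of degree $-n$ in $\fib(\CC^-(A)\to\CC^-(B))$. Its Hochschild class is a cocycle in $A\otimes^{\mathbb L}_{A^e}A$, with a nullhomotopy of its image in $B\otimes^{\mathbb L}_{B^e}B$. It therefore also defines a class in $\fib(\gamma)\otimes^{\mathbb L}_{B^e}B$. These two classes give maps
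\begin{equation}\label{eq:CY}
A^![n]\longrightarrow A,\qquad\fib(\gamma)^![n]\longrightarrow B.
\end{equation}

\begin{defn}
The space $\CY(f,n)$ is the space of such cocycles for which both maps \eqref{eq:CY} are equivalences.
\end{defn}

These are the $(n+1)$-dimensional relative Calabi--Yau structures of \cite{BD1} whose boundary class is an $n$-Calabi--Yau structure on $A$.

Propositions \ref{prop:cyclic} and \ref{prop:cylinder} give an equivalence
\[\DR^{\geq2}(f)\simeq\fib(\CC^-(A)\to\CC^-(B))[-4].\]
The relative Hochschild class of $\omega$ is $\tilde\omega_2$, and its image in $N\otimes_{B^e}L_B$ is the tensor which defines $\omega_{2,B}^\sharp$. By \eqref{eq:N}, the maps \eqref{eq:CY} are therefore shifts of $\omega_{2,A}^\sharp$ and $\omega_{2,B}^\sharp$. We identify $\CY(f,n)$ with the union of the components of $\cZ(\DR^{\geq2}(f))$ on which $\omega_2$ is non-degenerate.

\subsection{Compatible pairs}

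The constructions of this subsection allow coefficients in any $\Omega(K)$. Let $\pi\in\Pol^{\geq2}(C)$ be any element of degree $m$. Set
\[D=\partial+\{\pi,-\},\qquad\kappa=\partial\pi+\tfrac12\{\pi,\pi\}.\]
Then $D\kappa=0$ and $D^2=\{\kappa,-\}$. Let $\sigma$ act by $p-1$ in weight $p$. It is a derivation of the bracket and commutes with $\partial$, so
\begin{equation}\label{eq:sigma}
D\sigma\pi=\sigma\kappa.
\end{equation}

Let $\mu(-,\pi)$ be the algebra map given by $z\mapsto z$ and $\delta z\mapsto v_\pi z$. For a polyvector $\rho$, let $\nu(-,\pi,\rho)$ be the derivation along $\mu(-,\pi)$ given by $z\mapsto0$ and $\delta z\mapsto v_\rho z$. Both descend to cyclic words and send forms on $C$ to polyvectors on $C$. If all their arguments are relative, so are their values, because $v_\pi g,v_\rho g\in J$ for $g\in G$.

\begin{lm}\label{lm:key}
For every form $\omega$ we have
\[D\mu(\omega,\pi)=\mu((\partial+\delta)\omega,\pi)+\nu(\omega,\pi,\kappa).\]
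\end{lm}
\begin{proof}
We work on $k\langle Z,\delta Z\rangle$, before passing to cyclic words. Write $\mu=\mu(-,\pi)$ and $\hat D=v_H+v_\pi$, including the differential of the coefficients in $v_H$ and in $Q$. Then $\hat D^2=v_\kappa$, and $\mu(\delta a)=v_\pi a$ for all $a\in W(C)$.

The operator $\hat D\mu-\mu(Q+\delta)$ is a derivation along $\mu$ which vanishes on $Z$. Since $Q\delta z=-\delta Qz$ and $Q^2=0$, its value on $\delta z$ is
\[\hat Dv_\pi z+v_\pi Qz=\hat D^2z=v_\kappa z.\]
So it equals $\nu(-,\pi,\kappa)$. On cyclic words without $t$, the operators $\hat D$ and $Q$ become $D$ and $\partial$.
\end{proof}

\begin{defn}
An $r$-simplex of the \emph{space $\Comp(f,n)$ of compatible pairs} is a triple $(\pi,\omega,\eta)$. Here $\pi$ is an $r$-simplex of $\PreCY^{nd}(f,n)$, $\omega$ is an $r$-simplex of $\cZ(\DR^{\geq2}(f))$, and $\eta\in\Pol^{\geq2}(f)\otimes\Omega_r$ has degree $m-1$ and satisfies
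\[\mu(\omega,\pi)-\sigma\pi=D\eta.\]
\end{defn}

Proposition \ref{prop:linear} below shows that $\omega$ is automatically non-degenerate.

\begin{thm}\label{thm:main}
Let $f\colon A\to B$ be a functor between smooth dg categories. For every presentation of $f$, the projections
\[\PreCY^{nd}(f,n)\longleftarrow\Comp(f,n)\longrightarrow\CY(f,n)\]
are weak equivalences.
\end{thm}

We prove this in the next three subsections.

\subsection{Linear algebra}

Let $\pi$ and $\omega$ be cocycles of weight two and degree $m$. Write $U_\pi=\mu(-,\pi)\colon\DR^p\to\Pol^p$ for substitution by $\pi^\sharp$, and $U_\omega\colon\Pol^p\to\DR^p$ for substitution by $\omega^\sharp$. For a bimodule endomorphism $\phi$, let $\Delta_\phi$ be the derivation which applies $\phi$ to one tensor factor at a time.

Put $\phi=\pi^\sharp\omega^\sharp$. By \eqref{eq:sharp}, the symmetrization of $U_\pi\omega$ is
\[(\pi^\sharp\otimes\pi^\sharp)\tilde\omega=(1\otimes\phi)\tilde\pi.\]
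This tensor is symmetric, so it also equals $(\phi\otimes1)\tilde\pi$. Thus $(U_\pi\omega)^\sharp=\pi^\sharp\omega^\sharp\pi^\sharp$. In the same way, $(U_\omega\pi)^\sharp=\omega^\sharp\pi^\sharp\omega^\sharp$. We obtain the fundamental formulas
\begin{equation}\label{eq:jordan}
U_{U_\pi\omega}=U_\pi U_\omega U_\pi,\qquad U_{U_\omega\pi}=U_\omega U_\pi U_\omega.
\end{equation}
They hold on the level of cochains, so they restrict to the relative complexes. By \eqref{eq:sharp} we also have
\[\nu(\omega,\pi,\rho)=\sum_z\rho_z\,\phi(\xi_z)=\Delta_\phi\rho.\]
Hence the following formula defines a chain endomorphism of $\Pol^p$:
\[\theta_p(\rho)=\nu(\omega,\pi,\rho)-(p-1)\rho.\]

Up to homotopy, $U_\pi$, $U_\omega$ and $\theta_p$ depend only on the classes of $\pi$ and $\omega$. Indeed, two cohomologous cocycles are the ends of a cocycle with coefficients in $\Omega_1$. Applying the construction over $\Omega_1$ and integrating over $\Delta^1$ gives a homotopy. If there are further coefficients, this homotopy is linear over them.

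\begin{prop}\label{prop:linear}
Let $\pi\in\Pol^2(f)$ and $\omega\in\DR^2(f)$ be cocycles of degree $m$, and let $p\geq2$.
\begin{enumerate}
\item If $\pi$ is non-degenerate, then $U_\pi\colon\DR^p(f)\to\Pol^p(f)$ is a quasi-isomorphism. If $\omega$ is non-degenerate, then $U_\omega$ is a quasi-isomorphism in the other direction.
\item If $\pi$ is non-degenerate and $[U_\pi\omega]=[\pi]$, then $\omega$ is non-degenerate. The same holds with $\pi$ and $\omega$ exchanged.
\item If $\pi$ is non-degenerate and $[U_\pi\omega]=[\pi]$, then $\theta_p$ is a quasi-isomorphism of $\Pol^p(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
The maps $U_\pi$, $U_\omega$ and $\theta_p$ are morphisms between the exact sequences \eqref{eq:sequences}. To show that they are quasi-isomorphisms, it suffices to consider the middle and right-hand terms.

On the middle terms we may replace $\pi,\omega$ by $\jmath\pi_A,\iota\omega_A$. The maps $\iota,\jmath$ intertwine all these operations, since they are inclusions of letters in the generators used to define $\jmath$. By Proposition \ref{prop:cylinder}, we may then work on $A$.

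In both cases we are now in the setting of Lemma \ref{lm:perfect}, with maps $\pi^\sharp\colon M'\to M^\vee$ and $\omega^\sharp\colon M^\vee\to M'$. The pair $(M',M)$ is $(L_A,L_A)$ in the first case and $(L_B,N)$ in the second. That lemma proves (1).

If $[U_\pi\omega]=[\pi]$, then $\pi^\sharp\omega^\sharp\pi^\sharp$ is homotopic to $\pi^\sharp$ in both cases. If $\pi^\sharp$ is a quasi-isomorphism, then so is $\omega^\sharp$. The other half of (2) is symmetric.

Under the hypothesis of (3), the endomorphism $\psi=\omega^\sharp\pi^\sharp$ of $M'$ is the identity in the derived category. Since $M'$ is h-projective, $\psi$ is homotopic to the identity. So $\Delta_\psi$ acts by $p$ on the cohomology of $\Phi^p(M')$. We have $\Delta_\phi U_\pi=U_\pi\Delta_\psi$, and $U_\pi$ is a quasi-isomorphism. Therefore $\theta_p=\Delta_\phi-(p-1)$ induces the identity on the cohomology of $\Psi^p(M)$.
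\end{proof}

\begin{cor}\label{cor:families}
Suppose that $\pi,\omega$ are cocycles with coefficients in $\Omega_r$, and that the hypothesis of (1) or (3) holds at a vertex. Then the corresponding map is a quasi-isomorphism with coefficients in $\Omega_r^\circ$. The same holds with coefficients in $\Omega(K)$, for cocycles over a finite simplicial set $K$ which satisfy the hypothesis at every vertex.
\end{cor}
\begin{proof}
A cocycle over $\Omega_r$ is cohomologous to its value at a vertex. So the map is $\Omega_r$-linearly homotopic to a constant quasi-isomorphism, and the homotopy preserves the ideal $\Omega_r^\circ$. For the second claim, attach the simplices of $K$ one at a time.
\end{proof}

\subsection{Weight two}

We now omit $(f,n)$ from the notation. Let $\PreCY_2^{nd}\subset\cZ(\Pol^2(f))$ and $\CY_2\subset\cZ(\DR^2(f))$ be the unions of the non-degenerate components. Let $\Comp_2$ be the space of weight two triples $(\pi,\omega,\eta)$ with $\pi$ in $\PreCY_2^{nd}$ and
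\[\partial\omega=0,\qquad U_\pi\omega-\pi=\partial\eta.\]

\begin{prop}\label{prop:left}
The projections $\Comp\to\PreCY^{nd}$ and $\Comp_2\to\PreCY_2^{nd}$ are trivial Kan fibrations.
\end{prop}
\begin{proof}
Suppose that $\pi$ is given over $\Delta^r$, with a compatible $(\omega,\eta)$ over $\partial\Delta^r$. By Lemma \ref{lm:key}, the formula
\[(\omega,\eta)\longmapsto\bigl((\partial+\delta)\omega,\ \mu(\omega,\pi)-D\eta\bigr)\]
is the differential of the mapping fiber of $\mu(-,\pi)$. By \eqref{eq:sigma}, the element $(0,\sigma\pi)$ is a cocycle. We have to extend a primitive of it from the boundary to the simplex.

Take any extension. Its error is a cocycle with coefficients in $\Omega_r^\circ$. With these coefficients, the mapping fiber is complete for the weight filtration, and its graded pieces are the mapping fibers of $U_{\pi_2}$. These are acyclic by Corollary \ref{cor:families}, so the error can be removed. The same argument applies in weight two alone.
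\end{proof}

\begin{prop}\label{prop:two}
The projection $\Comp_2\to\CY_2$ is a weak equivalence.
\end{prop}
\begin{proof}
Let $K$ be a finite simplicial set. By Proposition \ref{prop:left}, we may identify $[K,\Comp_2]$ with the set of non-degenerate classes $\pi\in\rH^m(\Pol^2(f)\otimes\Omega(K))$. The projection sends $\pi$ to the class $\omega=U_\pi^{-1}\pi$. There is also a map in the opposite direction, $\omega\mapsto U_\omega^{-1}\omega$. Both are well defined by Proposition \ref{prop:linear} and Corollary \ref{cor:families}.

Suppose that $U_\pi\omega=\pi$ in cohomology. Then \eqref{eq:jordan} gives $U_\pi=U_\pi U_\omega U_\pi$ on cohomology. Hence $U_\omega=U_\pi^{-1}$ and $U_\omega\pi=\omega$. The converse follows from the second formula in \eqref{eq:jordan}. So the two maps are mutually inverse, and $[K,\Comp_2]\to[K,\CY_2]$ is a bijection.

Both spaces are equivalent to unions of components of simplicial abelian groups, so their components are simple. Taking $K$ to be a point or a sphere, we obtain a bijection on components and on all homotopy groups.
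\end{proof}

\subsection{Obstructions}

\begin{prop}\label{prop:higher}
The map $\Comp\to\Comp_2\times_{\CY_2}\CY$ is a trivial Kan fibration.
\end{prop}
\begin{proof}
In a lifting problem we are given $\omega$, $\pi_2$ and $\eta_2$ over $\Delta^r$, together with a full compatible triple over $\partial\Delta^r$. Extend the remaining components $\pi_p,\eta_p$ arbitrarily to $\Delta^r$. The two errors
\[\kappa=\partial\pi+\tfrac12\{\pi,\pi\},\qquad\lambda=\mu(\omega,\pi)-\sigma\pi-D\eta\]
vanish on the boundary and in weight two. Since $\omega$ is closed, Lemma \ref{lm:key} and \eqref{eq:sigma} give
\begin{equation}\label{eq:bianchi}
D\kappa=0,\qquad D\lambda=\nu(\omega,\pi,\kappa)-\sigma\kappa-\{\kappa,\eta\}.
\end{equation}

Suppose that $\kappa$ and $\lambda$ vanish in weights less than $p$, where $p\geq3$. Form $\theta_p$ using $\pi_2$ and $\omega_2$. The weight $p$ part of \eqref{eq:bianchi} is
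\[\partial\kappa_p=0,\qquad\partial\lambda_p=\theta_p\kappa_p.\]
Thus $(\kappa_p,\lambda_p)$ is a cocycle in the mapping fiber of $\theta_p$ on $\Pol^p(f)\otimes\Omega_r^\circ$. The differential of this complex is
\[(a,b)\longmapsto(\partial a,\ \theta_pa-\partial b).\]
It is acyclic by Corollary \ref{cor:families}, so $(\kappa_p,\lambda_p)$ has a primitive $(a,b)$.

Replace $(\pi_p,\eta_p)$ by $(\pi_p-a,\eta_p-b)$. This changes neither the boundary values nor the errors of lower weight. Substituting a component $\pi_l$ for a letter $\delta z$ contributes weight $l-1$. So the only term of $\mu(\omega,\pi)$ in weight $p$ which involves $\pi_p$ is $\nu(\omega_2,\pi_2,\pi_p)$. A bracket of $\pi_p$ or $\eta_p$ with an element of weight at least two has weight greater than $p$. The errors in weight $p$ therefore decrease by exactly $(\partial a,\theta_pa-\partial b)$, and they now vanish.

Each component is modified once, so induction on $p$ produces the required lift.
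\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first projection is a weak equivalence by Proposition \ref{prop:left}.

The map $\CY\to\CY_2$ is a Kan fibration. Indeed, $\DR^{\geq2}(f)\to\DR^2(f)$ is a surjection of complexes, and the forms on a simplex which vanish on a horn form a contractible complex. By Proposition \ref{prop:two} and right properness of simplicial sets, the map
\[\Comp_2\times_{\CY_2}\CY\longrightarrow\CY\]
is a weak equivalence. We conclude by Proposition \ref{prop:higher}.
\end{proof}

\subsection{Consequences}

Omitting the terms which involve $B$, the same proof gives the absolute equivalence $\PreCY^{nd}(A,n)\simeq\CY(A,n)$ through compatible pairs, as in \cite{Pri3}.

\begin{cor}
The equivalence of Theorem \ref{thm:main} commutes with the boundary maps. In particular, let $\omega_A$ be an $n$-Calabi--Yau structure on $A$, with corresponding pre-Calabi--Yau structure $\pi_A$. Then the space of relative Calabi--Yau structures on $f$ with boundary $\omega_A$ is equivalent to the space of non-degenerate relative pre-Calabi--Yau structures on $f$ with boundary $\pi_A$.
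\end{cor}
\begin{proof}
The proof of Theorem \ref{thm:main} applies to the forms and polyvectors of each of $f$, $C$ and $A$. The inclusions in \eqref{eq:sequences} and the maps $\iota,\jmath$ preserve the equations defining compatible pairs. They give maps from the zigzags for $f$ and for $A$ to the zigzag for $C$. The second of these is an equivalence by Proposition \ref{prop:cylinder}. The last claim follows by taking homotopy fibers.
\end{proof}

\begin{cor}
Let $M$ be a compact oriented manifold of dimension $n+1$. Let $f\colon\mathcal L(\partial M)\to\mathcal L(M)$ be the functor between the dg categories of chains on path spaces. The orientation determines a non-degenerate relative pre-Calabi--Yau structure on every presentation of $f$, uniquely up to homotopy.
\end{cor}
\begin{proof}
By \cite{BD1}, both categories are smooth and the orientation determines a relative Calabi--Yau structure on $f$. Its boundary is the Calabi--Yau structure of the closed oriented manifold $\partial M$. Apply Theorem \ref{thm:main}.
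\end{proof}

\begin{thebibliography}{CPTVV}

\bibitem[BD1]{BD1} C. Brav, T. Dyckerhoff, Relative Calabi--Yau structures, Compos. Math. \textbf{155} (2019) 372--412.

\bibitem[BD2]{BD2} C. Brav, T. Dyckerhoff, Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects, Selecta Math. \textbf{27} (2021).

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, Shifted Poisson structures and deformation quantization, J. Topol. \textbf{10} (2017) 483--584.

\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, Cyclic homology and nonsingularity, J. Amer. Math. Soc. \textbf{8} (1995) 373--442.

\bibitem[GS]{GS} V. Ginzburg, T. Schedler, Free products, cyclic homology, and the Gauss--Manin connection, Adv. Math. \textbf{231} (2012) 2352--2389.

\bibitem[Ko]{Ko} M. Kontsevich, Formal (non)commutative symplectic geometry, in \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser (1993) 173--187.

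\bibitem[KTV1]{KTV1} M. Kontsevich, A. Takeda, Y. Vlassopoulos, Pre-Calabi--Yau algebras and topological quantum field theories, arXiv:2112.14667.

\bibitem[KTV2]{KTV2} M. Kontsevich, A. Takeda, Y. Vlassopoulos, Smooth Calabi--Yau structures and the noncommutative Legendre transform, arXiv:2301.01567.

\bibitem[Lo]{Lo} O. Loos, \emph{Jordan pairs}, Lecture Notes in Math. \textbf{460}, Springer (1975).

\bibitem[MS]{MS} V. Melani, P. Safronov, Derived coisotropic structures II: stacks and quantization, Selecta Math. \textbf{24} (2018) 3119--3173.

\bibitem[Pri1]{Pri1} J. Pridham, Shifted Poisson and symplectic structures on derived $N$-stacks, J. Topol. \textbf{10} (2017) 178--210.

\bibitem[Pri2]{Pri2} J. Pridham, Quantisation of derived Lagrangians, arXiv:1607.01000.

\bibitem[Pri3]{Pri3} J. Pridham, Shifted bisymplectic and double Poisson structures on non-commutative derived prestacks, arXiv:2008.11698.

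\bibitem[VdB]{VdB} M. Van den Bergh, Double Poisson algebras, Trans. Amer. Math. Soc. \textbf{360} (2008) 5711--5769.

\bibitem[Ye1]{Ye1} W.-K. Yeung, Pre-Calabi--Yau structures and moduli of representations, arXiv:1802.05398.

\bibitem[Ye2]{Ye2} W.-K. Yeung, A higher Hodge extension of the Feigin--Tsygan theorem, preprint (2022).

\end{thebibliography}

\end{document}
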